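\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\zrp}{\mathrm{zrp}}

\begin{document}

\title{A one-paragraph proof of the Hermon--Salez comparison theorem
for the zero range process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hermon and Salez proved that the Dirichlet forms of two zero range processes
satisfy exactly the same comparison inequalities as those of their jump
matrices. We prove this in one paragraph, by computing a single quadratic form
and evaluating it at product observables. The simplification is partial. One
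implication is the original argument in condensed form. The other uses a
different test function and no longer needs stationarity. As a result, the same
proof covers arbitrary real matrices, as well as entropy dissipation.
\end{abstract}

\section{Introduction}

In Spitzer's zero range process (\textbf{ZRP}) \cite{Spitzer}, $m\ge1$
unlabelled particles move on a finite set $V$, which we take to have at least
two sites. With $|\eta|:=\sum_{x\in V}\eta(x)$, the set of configurations is
\[
\Omega:=\{\eta\in\Z_+^V\colon |\eta|=m\}.
\]
The model has two further parameters:
\begin{itemize}
\item rates $r(x,k)>0$ for $x\in V$ and $k\ge1$, at which a site $x$ holding
$k$ particles releases one of them (we set $r(x,0):=0$);
\item an irreducible stochastic matrix $P$ on $V$, with invariant law $\pi$,
from which the released particle draws its destination.
\end{itemize}
Let $\delta_x$ denote a single particle at $x$. The generator is
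\begin{align}
(\cL_Pf)(\eta)
&:=\sum_{x,y\in V}r(x,\eta(x))\,P(x,y)
   \bigl(f(\eta-\delta_x+\delta_y)-f(\eta)\bigr)\notag\\
&\phantom{:}=-\sum_{x,y\in V}r(x,\eta(x))\,(I-P)(x,y)\,
   f(\eta-\delta_x+\delta_y),\label{gen}
\end{align}
where terms with $\eta(x)=0$ are omitted, here and below. The stationary law
$\mu$ is the restriction to $\Omega$ of the positive weight
\begin{equation}\label{weight}
w(\eta):=\frac1Z\prod_{x\in V}\prod_{k=1}^{\eta(x)}\frac{\pi(x)}{r(x,k)}
\qquad(\eta\in\Z_+^V),
\end{equation}
with $Z$ chosen so that $\mu(\Omega)=1$. The Dirichlet forms of the particle
system and of its jump matrix are
\[
\cE^{\zrp}_P(f,g):=-\langle f,\cL_Pg\rangle_\mu,
\qquad
\cE_P(\phi,\psi):=\langle\phi,(I-P)\psi\rangle_\pi,
\]
the inner products being those of $\ell^2(\Omega,\mu)$ and $\ell^2(V,\pi)$.

Comparing such forms lets one carry estimates from one geometry to another. For
unit rates, Morris \cite{Morris} used paths to pass from the complete graph to
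the torus. Hermon and Salez \cite{HS} then showed that, for all rates, the best
comparison constant is that of a single particle. They use two lemmas. The first
decomposes $\cE^{\zrp}_P$ according to the configuration of the $m-1$ particles
that stay put during a jump. The second computes the energy of the additive
observables $\eta\mapsto\sum_x\phi(x)\eta(x)$. The change of variables behind
the first lemma had been used by Beltr\'an and Landim \cite[Section~4]{BL} to
bound capacities. It has since been applied to the inclusion process \cite{KS}
and to a variant of the exclusion process \cite[Proposition~2]{HKS}.

The proof in \cite{HS} is the simplest earlier one known to us, and it is
already short. This note shortens it further and removes its use of
stationarity. It falls short of supplying a new mechanism: we have not found a
simpler argument that avoids the change of variables, and we carry out that step
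in full below.

\section{Results}

Let $Q$ be a second stochastic matrix with $\pi Q=\pi$, and define
$\cE^{\zrp}_Q$ using the same $r$, $m$ and $\mu$. Neither $P$ nor $Q$ is assumed
reversible. For $\kappa>0$, consider the two statements
\begin{align}
\cE^{\zrp}_P(f,f)&\ge\kappa\,\cE^{\zrp}_Q(f,f)
   &&\text{for all }f\colon\Omega\to\R,\label{many}\\
\cE_P(\phi,\phi)&\ge\kappa\,\cE_Q(\phi,\phi)
   &&\text{for all }\phi\colon V\to\R.\label{one}
\end{align}

\begin{theorem}[Hermon and Salez \cite{HS}]\label{thm:main}
Statements \eqref{many} and \eqref{one} are equivalent. That is,
\begin{equation}\label{minima}
\min_f\frac{\cE^{\zrp}_P(f,f)}{\cE^{\zrp}_Q(f,f)}
=\min_\phi\frac{\cE_P(\phi,\phi)}{\cE_Q(\phi,\phi)},
\end{equation}
where $f$ and $\phi$ range over non-constant functions, and a ratio with zero
denominator is read as $+\infty$.
\end{theorem}

The two formulations agree for the usual reason. The numerators are positive by
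irreducibility, so each ratio is a continuous function with values in
$(0,\infty]$. It is unchanged by centring and normalising, so its minimum is
attained by compactness. The corresponding inequality holds exactly when
$\kappa$ is at most this minimum.

Our proof of the equivalence involves $P$, $Q$ and $\kappa$ only through the
matrix $(I-P)-\kappa(I-Q)$, and uses no property of that matrix. It therefore
also gives the following.

\begin{corollary}[Arbitrary matrices]\label{co:matrix}
Let $A$ be any real $V\times V$ matrix, and set
\[
(\widehat Af)(\eta):=\sum_{x,y\in V}r(x,\eta(x))\,A(x,y)\,
f(\eta-\delta_x+\delta_y).
\]
Then $\langle f,\widehat Af\rangle_\mu\ge0$ for all $f$ if and only if
$\langle\phi,A\phi\rangle_\pi\ge0$ for all $\phi$.
\end{corollary}

This allows, for instance, killing and potentials of either sign. Our test
functions also identify the best constant for comparing entropy dissipation.

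\begin{corollary}[Entropy dissipation]\label{co:entropy}
For $\kappa>0$, the following are equivalent:
\begin{align*}
\cE^{\zrp}_P(f,\log f)&\ge\kappa\,\cE^{\zrp}_Q(f,\log f)
   &&\text{for all }f\colon\Omega\to(0,\infty),\\
\cE_P(\phi,\log\phi)&\ge\kappa\,\cE_Q(\phi,\log\phi)
   &&\text{for all }\phi\colon V\to(0,\infty).
\end{align*}
\end{corollary}

That the second line implies the first can already be read from the main
identity of \cite{HS}. Product observables supply the converse. We end this
section with two remarks on them.

\begin{remark}[Products instead of sums]
In an additive observable, the particles that stay put contribute an added
constant. To discard it one needs
$\cE_P(\phi+c,\phi+c)=\cE_P(\phi,\phi)$ and the same for $Q$, which is where
\cite{HS} uses stationarity. In a product observable they contribute a scalar
factor, which comes out of any quadratic form. Additive observables would not
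suffice for Corollary~\ref{co:matrix}. Indeed, take $V=\{1,2\}$, $m=2$, unit
rates, uniform $\pi$ and $A=\mathrm{diag}(1,-\frac1{10})$. Then $A$ is
indefinite, yet every $f(\eta)=a\eta(1)+b\eta(2)$ satisfies
\[
\langle f,\widehat Af\rangle_\mu=\tfrac1{30}\,(49a^2+18ab+5b^2)\ge0.
\]
\end{remark}

\begin{remark}[Origin of the test functions]
For independent walkers, $r(x,k)=k$, the operator $\widehat A$ is the bosonic
differential second quantisation of $A$. Up to normalisation, product
observables are then the $m$-particle components of the classical exponential
vectors, see \cite{Par}. We borrow this choice of test function from that
theory, but use none of its results.
\end{remark}

\section{Proofs}

For $\phi\colon V\to\R$ and $\eta\in\Z_+^V$, write
$\phi^\eta:=\prod_{x\in V}\phi(x)^{\eta(x)}$, with $0^0=1$.

\subsection{The comparison theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
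Set $A:=(I-P)-\kappa(I-Q)$ and $q(\phi):=\langle\phi,A\phi\rangle_\pi$, so that
\eqref{one} reads $q\ge0$. By \eqref{weight}, we have
$\mu(\eta)r(x,\eta(x))=\pi(x)w(\eta-\delta_x)$ whenever $\eta(x)\ge1$. For each
$x$, the map $\eta\mapsto\xi=\eta-\delta_x$ is a bijection from these
configurations onto those with $m-1$ particles. Hence \eqref{gen} gives
\begin{equation}\label{key}
\cE^{\zrp}_P(f,f)-\kappa\,\cE^{\zrp}_Q(f,f)
=\sum_{|\xi|=m-1}w(\xi)\sum_{x,y\in V}
\pi(x)A(x,y)\,f(\xi+\delta_x)\,f(\xi+\delta_y).
\end{equation}
The inner sum is the value of $q$ at the function $x\mapsto f(\xi+\delta_x)$, so
\eqref{one} implies \eqref{many}. Conversely, given $\phi\not\equiv0$, take
$f(\eta):=\phi^\eta$. Then $f(\xi+\delta_x)=\phi^\xi\phi(x)$, and the right-hand
side of \eqref{key} equals
\[
q(\phi)\sum_{|\xi|=m-1}w(\xi)\,(\phi^\xi)^2.
\]
The last sum is positive, as the term $\xi=(m-1)\delta_z$ with $\phi(z)\ne0$
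shows. Thus \eqref{many} forces $q(\phi)\ge0$.
\end{proof}

\subsection{The two extensions}

\begin{proof}[Proof of Corollary~\ref{co:matrix}]
The proof above applies word for word, with $\langle f,\widehat Af\rangle_\mu$
as the left-hand side of \eqref{key}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:entropy}]
Let $A:=(I-P)-\kappa(I-Q)$ and
$h(\phi):=\langle\phi,A\log\phi\rangle_\pi$. The substitution that gave
\eqref{key} now gives
\[
\cE^{\zrp}_P(f,\log f)-\kappa\,\cE^{\zrp}_Q(f,\log f)
=\sum_{|\xi|=m-1}w(\xi)\,h\bigl(x\mapsto f(\xi+\delta_x)\bigr).
\]
This is non-negative if $h\ge0$. Conversely, the rows of $A$ sum to zero, so
$h(c\phi)=c\,h(\phi)$ for all $c>0$. For $f(\eta)=\phi^\eta$ with $\phi>0$, the
right-hand side is therefore $h(\phi)\sum_{|\xi|=m-1}w(\xi)\phi^\xi$, which has
the sign of $h(\phi)$.
\end{proof}

\end{document}
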